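\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf Positive integers:}
\centerline{\bf one-sided Littlewood inequalities}
\centerline{\bf fail on a set of positive dimension}
\end{Large}
\vskip+1.0cm

\begin{small}
\centerline{\bf Abstract.}
Consider the real pairs $(\alpha_1,\alpha_2)$ for which both
$m_1m_2\{m_1\alpha_1+m_2\alpha_2\}$ and $q\{q\alpha_1\}\{q\alpha_2\}$
are bounded away from zero as $m_1,m_2,q$ run over the positive integers.
For every such pair the numbers $1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb Z$.
We prove that these pairs form a set of Hausdorff dimension at least
$1/(4+\sqrt2)=0.18469^+$.
Thus the dimension zero theorem of Einsiedler, Katok and Lindenstrauss has no one-sided analogue.
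The same bound holds for the independent pairs that violate Littlewood's inequality with prime denominators.
\end{small}
\vskip+1.0cm

\section{Introduction}

We write $\{\xi\}$ for the fractional part of a real number $\xi$ and $\|\xi\|$ for its distance to $\mathbb Z$.
A pair $(\alpha_1,\alpha_2)\in\mathbb R^2$ is called {\it independent} if $1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb Z$.
The effect of sign conditions on Dirichlet's theorem was studied by W.M. Schmidt \cite{S1}.

\vskip+0.3cm
{\bf Theorem A.} (W.M. Schmidt)\,\,{\it
Let $\phi=(1+\sqrt5)/2$. For every independent pair,
$$
\inf_{m_1,m_2\ge1}\ (\max(m_1,m_2))^{\phi}\,\|m_1\alpha_1+m_2\alpha_2\|=0 .
$$}

Schmidt \cite{S2} expected that any exponent smaller than $2$ would do.
Moshchevitin \cite{M1} disproved this, Roy \cite{R} showed that $\phi$ is optimal, and Champagne and Roy \cite{CR} found the optimal exponents under angular constraints in any number of variables.

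Here we ask the same kind of question about the multiplicative strengthening of Dirichlet's theorem.
Littlewood's conjecture states that every pair satisfies
\begin{equation}\label{lit}
\inf_{q\ge1}\ q\,\|q\alpha_1\|\,\|q\alpha_2\|=0 .
\end{equation}
By Cassels and Swinnerton-Dyer \cite{CSD}, (\ref{lit}) is equivalent to the dual statement
$$
\inf_{(m_1,m_2)\ne(0,0)}\ \max(1,|m_1|)\max(1,|m_2|)\,\|m_1\alpha_1+m_2\alpha_2\|=0 .
$$
The central result towards the conjecture is the following one \cite{EKL}.

\vskip+0.3cm
{\bf Theorem B.} (M. Einsiedler, A. Katok, E. Lindenstrauss)\,\,{\it
The pairs for which {\rm(\ref{lit})} fails form a set of Hausdorff dimension zero.}
\vskip+0.3cm

We prescribe the signs of all the factors.
For $c>0$ let ${\cal E}(c)$ be the set of pairs such that
\begin{equation}\label{one}
m_1m_2\,\{m_1\alpha_1+m_2\alpha_2\}\ge c\qquad\text{for all integers } m_1,m_2\ge1
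\end{equation}
and
\begin{equation}\label{two}
q\,\{q\alpha_1\}\,\{q\alpha_2\}\ge c\qquad\text{for all integers } q\ge1 .
\end{equation}
Taken separately, each condition has trivial solutions.
If $\alpha$ is badly approximable and $c$ is small, then $(\alpha,\alpha)$ satisfies (\ref{one}) and $(\alpha,-\alpha)$ satisfies (\ref{two}).
Taken together they have none: every pair in ${\cal E}(c)$ is independent (Lemma 3 below).
Put
$$
\sigma=\frac1{4+\sqrt2}=0.18469^+ .
$$

{\bf Theorem 1.}\,\,{\it
For every $s<\sigma$ there exists $c>0$ such that the Hausdorff dimension of ${\cal E}(c)$ is at least $s$.}
\vskip+0.3cm

The construction also gives a result with no condition on signs.

\vskip+0.3cm
{\bf Theorem 2.}\,\,{\it
For every $s<\sigma$ there exists a positive integer $Q$ such that the independent pairs with
$$
\liminf_{q\to\infty,\ \gcd(q,Q)=1}\ q\,\|q\alpha_1\|\,\|q\alpha_2\|>0
$$
form a set of Hausdorff dimension at least $s$.
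In particular, the independent pairs for which $p\,\|p\alpha_1\|\,\|p\alpha_2\|$ is bounded away from zero on the primes form a set of Hausdorff dimension at least $\sigma$.}
\vskip+0.3cm

The proofs are elementary except for one ingredient, a counting result on Zaremba's conjecture.
It follows at once from Theorem 8 of Shkredov's preprint \cite{Sh}, applied to denominators without small prime factors.

\vskip+0.3cm
{\bf Theorem C.} (I.D. Shkredov)\,\,{\it
For every $\varepsilon>0$ there exist positive integers $B_0,N_0$ and a squarefree positive integer $R$ with the following property.
If $N\ge N_0$ and $\gcd(N,R)=1$, then at least $N^{1-\varepsilon}$ reduced fractions $\ell/N\in(0,1)$ have all their partial quotients at most $B_0$.}
\vskip+0.3cm

Theorem C is needed only to count the examples.
At the end of Section 4 we obtain an explicit element of ${\cal E}(2^{-8})$ without it.

Two other variants of Littlewood's conjecture have been disproved recently.
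Schleischitz \cite{Sc} disproved the uniform version, using fractions with bounded partial quotients, and Shulga \cite{Shu} showed that it fails on a set of positive dimension.
Moshchevitin \cite{M2} disproved the inhomogeneous version.
As in \cite{M2}, we approach $(\alpha_1,\alpha_2)$ by rational points and move the two coordinates in turn.
In \cite{M2} each denominator divides the next one, whereas ours are coprime and are selected by the Chinese remainder theorem.
The way in which bounded partial quotients pass from one denominator to the next (Lemma 4) is modelled on the continued fractions attached to Markov triples, see Frobenius \cite{F}.

Our numbers $\alpha_1,\alpha_2$ have unbounded partial quotients, so they do satisfy (\ref{lit}).
We do not know whether an independent pair can satisfy (\ref{one}) with $\|\cdot\|$ in place of $\{\cdot\}$, and we do not claim that $\sigma$ is the exact dimension.

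\section{The construction}

Fix an integer $K\ge7$.
Let $N$ be a positive integer.
A pair of integers $(A,B)$ is {\it good modulo} $N$ if $A$ and $B$ are coprime to $N$ and
\begin{equation}\label{good}
\frac N{|uv|}+\frac1{u^2}+\frac1{v^2}\le K
\end{equation}
for all non-zero integers $u,v$ with $Au+Bv\equiv0\pmod N$.
This property depends only on the residues of $A$ and $B$.
It is preserved if we interchange $A$ and $B$ or change the sign of one of them.
Every pair is good modulo $1$.
Sections 3 and 4 use only the consequence $|uv|\ge N/K$.
The other two terms in (\ref{good}) keep $K$ from growing in the induction of Section 6.

Two sequences of positive integers $P_n,C_n$ $(n\ge0)$ form an {\it admissible system} if $P_0=P_1=C_0=1$ and for every $n\ge1$
\begin{equation}\label{a1}
C_n\equiv C_{n-1}\pmod{P_n},\qquad C_n\equiv-C_{n-1}\pmod{P_{n-1}},
\end{equation}
\begin{equation}\label{a2}
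4P_{n-1}P_n\le C_n\le(K-2)P_{n-1}P_n,
\end{equation}
\begin{equation}\label{b1}
P_{n+1}\equiv-P_{n-1}\pmod{C_n},\qquad (C_n,P_{n+1})\ \text{is good modulo } P_n,
\end{equation}
\begin{equation}\label{b2}
4P_nC_n\le P_{n+1}\le(K-2)P_nC_n .
\end{equation}
To an admissible system we attach the numbers
\begin{equation}\label{alpha}
\alpha_j=-\sum_{\substack{n\ge1\\ n\equiv j\ ({\rm mod}\ 2)}}
\left(\frac1{P_{n-1}C_n}+\frac1{C_nP_{n+1}}\right),\qquad j=1,2 .
\end{equation}

{\bf Fundamental Lemma.}\,\,{\it
{\rm(A)} Let $n\ge1$, and suppose that $P_0,\dots,P_n$ and $C_0,\dots,C_{n-1}$ satisfy the conditions above for all indices smaller than $n$.
Then $P_{n-1},C_{n-1},P_n$ are pairwise coprime.
For every $C_n$ satisfying {\rm(\ref{a1})} and {\rm(\ref{a2})}, the numbers $P_{n-1},P_n,C_n$ are pairwise coprime and $(C_n,P_{n-1})$ is good modulo $P_n$.

{\rm(B)} For every admissible system there are rational points ${\bf r}_\nu=(r_{1,\nu},r_{2,\nu})$, $\nu\ge0$, with ${\bf r}_0=(0,0)$, which have the following properties {\rm(i) -- (v)}.

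{\rm(i)} For $j=1,2$ one has $r_{j,\nu}>\alpha_j$, and $r_{j,\nu}\to\alpha_j$ as $\nu\to\infty$.
The denominator of each non-zero $r_{j,\nu}$ is one of $C_1,P_2,C_2,P_3,\dots$

{\rm(ii)} The points ${\bf r}_\nu$ and ${\bf r}_{\nu+1}$ have one coordinate in common.
Write it as $a/N$, and write their other coordinates as $b/M$ and $b'/M'$ respectively, all in lowest terms with positive denominators.
Then $bM'-b'M=1$.

{\rm(iii)} If $j$ is the index of the coordinate that changes, then
$$
\frac bM-\alpha_j<\frac2{MM'} .
$$

{\rm(iv)} The pair $(M,M')$ is good modulo $N$.

{\rm(v)} Either $aM\equiv-1\pmod N$ or $aM'\equiv-1\pmod N$.}
\vskip+0.3cm

The proof is given in Section 6.
Part (A) shows that admissible systems exist.
Indeed, (\ref{a1}) has exactly one solution with $4P_{n-1}P_n\le C_n<5P_{n-1}P_n$, and then
\begin{equation}\label{expl}
P_{n+1}=5P_nC_n-P_{n-1}
\end{equation}
satisfies (\ref{b1}) and (\ref{b2}).

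Throughout Sections 3 and 4 the pair $(\alpha_1,\alpha_2)$ comes from an arbitrary admissible system.

\section{The linear form with positive coefficients}

{\bf Lemma 1.}\,\,{\it
For all integers $m_1,m_2\ge1$,
$$
m_1m_2\,\{m_1\alpha_1+m_2\alpha_2\}\ge\frac1{36K}.
$$}

Proof.
Write $\zeta=\{m_1\alpha_1+m_2\alpha_2\}=m_0+m_1\alpha_1+m_2\alpha_2$ with $m_0\in\mathbb Z$, and take any $\lambda>\zeta$.
It suffices to show that $m_1m_2\lambda\ge1/(36K)$.
By (i), the numbers
$$
\zeta_\nu=m_0+m_1r_{1,\nu}+m_2r_{2,\nu}
=\zeta+m_1(r_{1,\nu}-\alpha_1)+m_2(r_{2,\nu}-\alpha_2)
$$
are positive.
Call ${\bf r}_\nu$ {\it close} if $m_j(r_{j,\nu}-\alpha_j)\le\lambda$ for $j=1,2$.
In that case $\zeta_\nu<3\lambda$.
All points with large index are close.

If ${\bf r}_0$ is close, then $1\le m_0=\zeta_0<3\lambda$ and we are done.
Otherwise let ${\bf r}_{\nu+1}$ be the first close point.
We use the notation of (ii) and assume, by symmetry, that $a/N$ is the first coordinate.
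As ${\bf r}_\nu$ is not close,
$$
m_1\left(\frac aN-\alpha_1\right)\le\lambda<m_2\left(\frac bM-\alpha_2\right).
$$
So (iii) gives $\zeta_\nu<6m_2/(MM')$.
Hence the positive integers $e=NM\zeta_\nu$ and $e'=NM'\zeta_{\nu+1}$ satisfy
\begin{equation}\label{up1}
m_1ee'<m_1\cdot\frac{6Nm_2}{M'}\cdot3NM'\lambda=18N^2m_1m_2\lambda .
\end{equation}

We now bound the same product from below.
Modulo $N$ we have $e\equiv aMm_1$ and $e'\equiv aM'm_1$.
Suppose that $aM\equiv-1$. Then
$$
e+m_1\equiv0,\qquad Me'+M'm_1\equiv0,\qquad Me'-M'e\equiv0\pmod N .
$$
Since $e$ and $m_1$ are positive, the first congruence gives $\max(e,m_1)\ge N/2$.
By (iv), the other two give $e'\min(e,m_1)\ge N/K$.
Therefore
\begin{equation}\label{low1}
m_1ee'\ge\frac{N^2}{2K}.
\end{equation}
In the second case of (v) we interchange $(e,M)$ with $(e',M')$ and get (\ref{low1}) again.
The lemma follows from (\ref{up1}) and (\ref{low1}). $\Box$

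\section{Simultaneous approximation}

The next lemma assumes nothing about signs.
It says that Littlewood's product is small only when one of the two fractions already occurs in the construction.

\vskip+0.3cm
{\bf Lemma 2.}\,\,{\it
Let $q\ge1$, $p_1$, $p_2$ be integers such that $p_j/q\ne r_{j,\nu}$ for $j=1,2$ and all $\nu\ge0$. Then
$$
q\,|q\alpha_1-p_1|\,|q\alpha_2-p_2|\ge\frac1{32K}.
$$}

Proof.
Take any $\lambda_j>|q\alpha_j-p_j|$, $j=1,2$.
It suffices to show that $q\lambda_1\lambda_2\ge1/(32K)$.
This time call ${\bf r}_\nu$ close if $q(r_{j,\nu}-\alpha_j)\le\lambda_j$ for $j=1,2$.
In that case $|qr_{j,\nu}-p_j|<2\lambda_j$.

If ${\bf r}_0$ is close, then $1\le|p_j|<2\lambda_j$ for both $j$ and we are done.
Otherwise let ${\bf r}_{\nu+1}$ be the first close point, and assume again that $a/N$ is the first coordinate.
By hypothesis the integers
$$
x=qa-p_1N,\qquad y=qb-p_2M,\qquad y'=qb'-p_2M'
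$$
are non-zero.
We have $|x|<2N\lambda_1$ and $|y'|<2M'\lambda_2$.
As ${\bf r}_\nu$ is not close, $\lambda_2<q(b/M-\alpha_2)$, and (iii) gives
$$
|y|<2Mq\left(\frac bM-\alpha_2\right)<\frac{4q}{M'} .
$$
Thus
\begin{equation}\label{up2}
|xyy'|<16Nq\lambda_1\lambda_2 .
\end{equation}

By (ii) we have $q=M'y-My'$, so that $x\equiv aM'y-aMy'\pmod N$.
If $aM'\equiv-1$, multiplication by $M'$ gives
$$
M'(x+y)-My'\equiv0\pmod N .
$$
When $x+y=0$, this shows that $N$ divides $y'$.
When $x+y\ne0$, property (iv) gives $N/K\le|x+y|\,|y'|\le2|xyy'|$.
In both cases
\begin{equation}\label{low2}
|xyy'|\ge\frac N{2K}.
\end{equation}
If $aM\equiv-1$, then $M(x-y')+M'y\equiv0\pmod N$, and (\ref{low2}) follows in the same way.
It remains to compare (\ref{up2}) with (\ref{low2}). $\Box$
\vskip+0.3cm

For $p_j=\lfloor q\alpha_j\rfloor$ we have $p_j/q\le\alpha_j<r_{j,\nu}$, so Lemma 2 applies.
Together with Lemma 1 this gives
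\begin{equation}\label{member}
(\alpha_1,\alpha_2)\in{\cal E}\left(\frac1{36K}\right)\quad\text{for every admissible system.}
\end{equation}
For example, take $K=7$ and the system (\ref{expl}), which begins with $C_1=4$, $P_2=19$, $C_2=80$, $P_3=7599$, $C_3=638396$.
The pair
$$
\alpha_1=-\frac14-\frac1{4\cdot19}-\frac1{19\cdot638396}-\cdots,\qquad
\alpha_2=-\frac1{80}-\frac1{80\cdot7599}-\cdots
$$
belongs to ${\cal E}(2^{-8})$.

\section{Proofs of Theorems 1 and 2}

{\bf Lemma 3.}\,\,{\it Every pair in ${\cal E}(c)$ is independent.}
\vskip+0.3cm

Proof.
By (\ref{two}) both numbers are irrational.
So in a non-trivial relation $k_1\alpha_1+k_2\alpha_2\in\mathbb Z$ we have $k_1k_2\ne0$, and (\ref{one}) excludes $k_1k_2>0$.
Suppose that $k\alpha_1-l\alpha_2\in\mathbb Z$ with $k,l\ge1$.
There are infinitely many $q$ with $\{q\alpha_1\}<1/q$.
For these $q$,
$$
lq\,\{lq\alpha_1\}\{lq\alpha_2\}=lq\,\{lq\alpha_1\}\{kq\alpha_1\}\le\frac{kl^2}q ,
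$$
which contradicts (\ref{two}). $\Box$
\vskip+0.3cm

Fix $\varepsilon\in(0,1/2)$ and take $B_0,N_0,R$ from Theorem C.
Let $Q$ be a product of three distinct primes not dividing $R$.
Put
$$
S=QR,\qquad K=\max(B_0+4,\,S+6),\qquad N_1=\max(N_0,K).
$$
All implied constants in this section depend only on these parameters and on $\varepsilon$.
We build a tree of admissible systems and estimate the dimension of the corresponding set of pairs.

\vskip+0.3cm
{\it Good residues.}
Let $\ell/N\in(0,1)$ be a reduced fraction with partial quotients at most $B_0$ and convergents $p_k/q_k$.
Let $u,v$ be non-zero integers with $u+\ell v\equiv0\pmod N$.
If $|v|<N$, choose $k$ with $q_k\le|v|<q_{k+1}$.
The best approximation property of convergents gives
$$
\frac{|u|}N\ge\left|\frac{q_k\ell}N-p_k\right|\ge\frac1{(B_0+2)q_k}\ge\frac1{(B_0+2)|v|}.
$$
So $N/|uv|\le B_0+2$, and this is obvious if $|v|\ge N$.
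Hence $(C,\ell C)$ is good modulo $N$ for every $C$ coprime to $N$.

\vskip+0.3cm
{\it A selection rule.}
Consider an invertible residue class modulo an integer $D$ which is not divisible by $Q$.
Let $\pi$ be the least prime factor of $Q$ that does not divide $D$.
By the Chinese remainder theorem, any $S$ consecutive members of the class include a number $T$ with $\gcd(T,S)=\pi$.
We call the least such $T\ge4D$ the {\it selected} member of the class.
It satisfies $4D\le T\le(K-2)D$.

\vskip+0.3cm
{\it The tree.}
Each of $C_1,P_2,C_2,P_3,\dots$ will be a selected member of some class.
So each of them is coprime to $R$ and has exactly one prime factor in common with $Q$.
In particular, $Q$ does not divide a product of two terms of the system.

Suppose that $P_0,\dots,P_n$ and $C_0,\dots,C_{n-1}$ have been chosen.
Let $C_n$ be the selected member of the class (\ref{a1}) modulo $P_{n-1}P_n$.
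If $P_n<N_1$, let $P_{n+1}$ be the selected member of the class $-P_{n-1}$ modulo $P_nC_n$.
If $P_n\ge N_1$, take any reduced fraction $\ell/P_n\in(0,1)$ with partial quotients at most $B_0$, and let $P_{n+1}$ be the selected member of the class
$$
P_{n+1}\equiv-P_{n-1}\pmod{C_n},\qquad P_{n+1}\equiv\ell C_n\pmod{P_n}.
$$
By part (A) of the Fundamental Lemma, all these classes exist and are invertible, and (\ref{a1}) -- (\ref{b2}) hold.
Different $\ell$ give different $P_{n+1}$.
So the number $k_n$ of choices for $P_{n+1}$ is at least $P_n^{1-\varepsilon}$ when $P_n\ge N_1$.

Every infinite branch of this tree is an admissible system.
Let ${\cal K}$ be the set of the corresponding pairs (\ref{alpha}).
The pair depends continuously on the branch, so ${\cal K}$ is compact.
Giving equal probabilities to the choices at each step, we obtain a probability measure $\mu$ on ${\cal K}$.

\vskip+0.3cm
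{\it Growth.}
Along every branch $16P_n^2P_{n-1}\le P_{n+1}\le K^2P_n^2P_{n-1}$.
Hence $\log P_n\ge2^{n-1}$ for $n\ge2$, and
\begin{equation}\label{rec}
\log P_{n+1}=2\log P_n+\log P_{n-1}+O(1).
\end{equation}
Put $\theta=1+\sqrt2$.
By (\ref{rec}), the numbers $d_n=\log P_{n+1}-\theta\log P_n$ satisfy $d_n=-d_{n-1}/\theta+O(1)$.
So they are bounded, that is,
\begin{equation}\label{growth}
P_{n+1}\asymp P_n^{\theta}.
\end{equation}
Summing (\ref{rec}) and using $1+1/\theta=\sqrt2$, we get
$$
2\sum_{i=1}^{n-1}\log P_i=\log P_n+\log P_{n-1}+O(n)=\sqrt2\,\log P_n+O(n).
$$
Only boundedly many $P_i$ are smaller than $N_1$. It follows that
\begin{equation}\label{count}
k_1\cdots k_{n-1}\gg P_n^{(1-2\varepsilon)/\sqrt2},\qquad k_n\gg P_n^{1-\varepsilon}.
\end{equation}

{\it Separation.}
Suppose that two branches share $P_0,\dots,P_n$, and therefore $C_0,\dots,C_n$, but have different values $P$ and $P^*$ of $P_{n+1}$.
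Then $P_n\ge K$ and $|P-P^*|=hC_n$ with an integer $h\ge1$.
By (\ref{b2}), the ratio $P^*/P$ lies between $1/K$ and $K$.

Take $j\equiv n\pmod2$ and compare the series (\ref{alpha}) for the numbers $\alpha_j,\alpha_j^*$ of the two branches.
They first differ in the terms $1/(C_nP)$ and $1/(C_nP^*)$, whose difference is $h/(PP^*)$ in absolute value.
On the first branch $C_{n+2}\ge4PP_{n+2}\ge4KP$.
So by (iii) the sum of the subsequent terms is less than
$$
\frac2{PC_{n+2}}\le\frac1{2KP^2}\le\frac1{2PP^*}.
$$
By symmetry the bound $1/(2PP^*)$ holds on the second branch too.
Both sums are positive, and we conclude that
\begin{equation}\label{sep}
|\alpha_j-\alpha_j^*|\ge\frac h{2PP^*}\ge\frac h{2KP^2}.
\end{equation}

{\it The measure of a square.}
Fix a branch and put $\delta_n=1/(2KP_{n+1}^2)$.
Let ${\cal B}$ be the square of side $2\rho$, with sides parallel to the axes, centred at the pair of this branch.
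For $0<\rho<1/(2K)$ choose $n\ge1$ with $\delta_n\le\rho<\delta_{n-1}$.
By (\ref{sep}), every branch whose pair lies in ${\cal B}$ shares $P_0,\dots,P_n$ with the fixed one, and there are at most $3\rho/\delta_n$ possibilities for its $P_{n+1}$.
Hence
$$
\mu({\cal B})\le\frac1{k_1\cdots k_{n-1}}\,\min\left(1,\frac{3\rho}{\delta_nk_n}\right).
$$
Put
$$
s(\varepsilon)=\frac{1-2\varepsilon}{\sqrt2\,(2\theta-1+\varepsilon)}\in(0,1).
$$
From $\min(1,t)\le t^{s(\varepsilon)}$, (\ref{growth}) and (\ref{count}) we obtain
$$
\mu({\cal B})\ll P_n^{-(1-2\varepsilon)/\sqrt2}\left(\rho\,P_n^{2\theta-1+\varepsilon}\right)^{s(\varepsilon)}=\rho^{s(\varepsilon)} .
$$
By the mass distribution principle, ${\cal K}$ has Hausdorff dimension at least $s(\varepsilon)$.
Since $\sqrt2\,(2\theta-1)=4+\sqrt2$, we have $s(\varepsilon)\to\sigma$ as $\varepsilon\to0$.
By (\ref{member}), ${\cal K}\subset{\cal E}(1/(36K))$.
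This proves Theorem 1. $\Box$

\vskip+0.3cm
Now let $(\alpha_1,\alpha_2)\in{\cal K}$.
This pair is independent by Lemma 3.
Let $q$ be coprime to $Q$, and let $p_j$ be the integer nearest to $q\alpha_j$.
If $q$ is large, then $p_j\ne0$.
By (i), the denominator of a non-zero $r_{j,\nu}$ has a prime factor in common with $Q$, so it does not divide $q$.
Thus Lemma 2 applies and gives $q\|q\alpha_1\|\|q\alpha_2\|\ge1/(32K)$.
This proves Theorem 2. $\Box$

\section{Proof of the Fundamental Lemma}

Call three pairwise coprime positive integers a {\it good triple} if each two of them form a good pair modulo the third.
The point of the next lemma is that $K$ is the same in the hypothesis and in the conclusion.

\vskip+0.3cm
{\bf Lemma 4.}\,\,{\it
Let $A,B,C$ be positive integers with $4AB\le C\le(K-2)AB$.
If $(B,C)$ is good modulo $A$ and $(A,C)$ is good modulo $B$, then $A,B,C$ is a good triple.}
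\vskip+0.3cm

Proof.
The three numbers are pairwise coprime by hypothesis.
Let $x,y,z$ be integers with $Ax+By+Cz=0$ and $xy\ne0$.
We must show that
\begin{equation}\label{goal}
\frac C{|xy|}+\frac1{x^2}+\frac1{y^2}\le K .
\end{equation}
If $z=0$, then $B$ divides $x$ and $A$ divides $y$.
So $C/|xy|\le K-2$, and (\ref{goal}) holds.

Let $z\ne0$.
By symmetry we may assume that $B|y|\ge A|x|$.
Then $C|z|\le2B|y|$, whence $|y|\ge2A|z|$ and
$$
\frac A{|yz|}\le\frac1{2z^2},\qquad\frac1{y^2}\le\frac1{4z^2}.
$$
As $Ax+Cz\equiv0\pmod B$, we also have
$$
\frac B{|xz|}+\frac1{x^2}\le K-\frac1{z^2}.
$$
Division of $Ax+By+Cz=0$ by $xyz$ gives $C/|xy|\le A/|yz|+B/|xz|$.
Adding the four inequalities, we get (\ref{goal}). $\Box$

\vskip+0.3cm
{\it Part} (A).
We show by induction that $P_{n-1},C_{n-1},P_n$ is a good triple.
For $n=1$ all three numbers equal $1$.
Assume the claim for some $n$, and let $C_n$ satisfy (\ref{a1}) and (\ref{a2}).
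By (\ref{a1}), the pair $(P_{n-1},C_n)$ is good modulo $P_n$ and the pair $(P_n,C_n)$ is good modulo $P_{n-1}$.
By (\ref{a2}) and Lemma 4, $P_{n-1},P_n,C_n$ is a good triple.
This gives the assertions of (A) for the index $n$.

Now let $P_{n+1}$ satisfy (\ref{b1}) and (\ref{b2}).
Then $(P_n,P_{n+1})$ is congruent to $(P_n,-P_{n-1})$ modulo $C_n$, so it is good modulo $C_n$.
Also $(C_n,P_{n+1})$ is good modulo $P_n$.
By (\ref{b2}) and Lemma 4, $P_n,C_n,P_{n+1}$ is a good triple, and the induction is complete.

\vskip+0.3cm
{\it Part} (B).
Put $\xi_0=\xi_1=0$, $\eta_0=1$ and
$$
\eta_n=\xi_{n-1}-\frac1{P_{n-1}C_n},\qquad\xi_{n+1}=\eta_n-\frac1{C_nP_{n+1}},\qquad n\ge1 .
$$
The numbers $a_n=P_n\xi_n$ and $b_n=C_n\eta_n$ satisfy
\begin{equation}\label{det}
a_{n-1}C_n-b_nP_{n-1}=1,\qquad b_{n-1}P_n-a_nC_{n-1}=1,\qquad n\ge1 .
\end{equation}
Subtracting neighbouring relations, we find that for $n\ge1$
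$$
a_{n+1}+a_{n-1}=b_n\,\frac{P_{n+1}+P_{n-1}}{C_n},\qquad
b_{n+1}+b_{n-1}=a_n\,\frac{C_{n+1}+C_{n-1}}{P_n}.
$$
The first quotient is an integer by (\ref{b1}).
So is the second, because $C_{n+1}\equiv-C_n\equiv-C_{n-1}\pmod{P_n}$ by (\ref{a1}).
Since $a_0=a_1=0$, $b_0=1$ and $b_1=-1$, all $a_n$ and $b_n$ are integers.
By (\ref{det}) the fractions $a_n/P_n$ and $b_n/C_n$ are in lowest terms.

The sequences
$$
\xi_0>\eta_1>\xi_2>\eta_3>\cdots\qquad\text{and}\qquad\xi_1>\eta_2>\xi_3>\eta_4>\cdots
$$
converge to $\alpha_1$ and $\alpha_2$ respectively.
Start from ${\bf r}_0=(\xi_0,\xi_1)$.
For $n=1,2,\dots$ in turn, keep the coordinate $\xi_n$ fixed and change the other one in two steps, from $\xi_{n-1}$ to $\eta_n$ and then to $\xi_{n+1}$.
This defines the points ${\bf r}_\nu$.
In these two steps $a/N=a_n/P_n$, while $(M,M')$ is first $(P_{n-1},C_n)$ and then $(C_n,P_{n+1})$.

Property (i) is now clear, and (ii) follows from (\ref{det}).
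In both sequences every denominator is at least four times the preceding one.
So every gap between consecutive terms is at most $1/16$ of the preceding gap, which gives (iii).
Property (iv) follows from part (A) for the first step and from (\ref{b1}) for the second.
Finally, (\ref{a1}) and (\ref{det}) give
$$
a_nC_n\equiv a_nC_{n-1}\equiv-1\pmod{P_n}.
$$
As one of $M,M'$ equals $C_n$ in each step, this is (v). $\Box$

\end{document}
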